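\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\newcommand{\B}{\mathfrak B}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\nerve}{\mathrm N}
\newcommand{\id}{\mathrm{id}}
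\newcommand{\op}{\mathrm{op}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\title[Iterated monoidal model categories]{Iterated monoidal model categories and strict commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
We show that every presentably $E_n$-monoidal $\infty$-category comes from an $n$-fold monoidal model category, and that the model can be chosen so that its strictly commutative monoids have the homotopy theory of $E_n$ algebras. The proof applies to general operads in categories. For $n=2$ there is a braided monoidal model in which the commutative monoids can in addition be taken fibrant. We prove that this refinement is impossible for $3\leq n<\infty$.
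\end{abstract}

\maketitle

\section{Introduction}
A multiplication that is commutative up to coherent homotopy can often be made strictly commutative if one is willing to change the category in which it lives. For $E_\infty$ structures this is well understood. Symmetric spectra \cite{MMSS} and $\mathcal I$-spaces \cite{SaS} achieve it for spectra and for spaces. Nikolaus and Sagave \cite{NS}, answering a question of Lurie, showed that every presentably symmetric monoidal $\infty$-category comes from a symmetric monoidal model category, and that commutative monoids in their model represent all $E_\infty$ algebras.

Much less is known about $E_n$ structures. Schlichtkrull and Solberg \cite{SS} introduced the category $\B$ of braided injections and represented every $E_2$ space by a commutative monoid in $\B$-spaces. In their work the ambient homotopy theory is still symmetric monoidal, but in many situations it is not. The modules over an $E_{n+1}$ ring spectrum, for instance, form an $\infty$-category that is in general only $E_n$-monoidal. One must then find a point-set model for the product itself before asking which algebras are strictly commutative.

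The purpose of this paper is to solve both problems for all $n$. An ordinary category with an $E_3$-monoidal structure is already symmetric, so we use the \emph{$n$-fold monoidal categories} of Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}. These have associative products $\Box_1,\dots,\Box_n$ with a common unit, and coherent interchange maps
\[
(A\Box_jB)\Box_i(C\Box_jD)\to(A\Box_iC)\Box_j(B\Box_iD),\qquad i<j,
\]
that need not be invertible. In an \emph{$n$-fold monoidal model category} each product satisfies the pushout-product and unit axioms, and the interchange maps are weak equivalences on cofibrant objects and the unit. Such a category has an underlying $E_n$-monoidal $\infty$-category. A \emph{commutative monoid} is an object with a monoid structure for each product, such that the units agree and the interchange laws hold strictly. We write $\Com(\cV)$ for the category of commutative monoids in $\cV$ and $w$ for the maps that are weak equivalences in $\cV$. All localizations are taken in the $\infty$-categorical sense. The following is a special case of Theorem~\ref{thm:main}.

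\begin{theorem}\label{thm:intro-1}
Let $n\geq1$ and let $\cC$ be a presentably $E_n$-monoidal $\infty$-category. There is a combinatorial, left proper and simplicial $n$-fold monoidal model category $\cV$ whose underlying $E_n$-monoidal $\infty$-category is $\cC$, and for which the comparison functor is an equivalence
\[
\Com(\cV)[w^{-1}]\simeq\Alg_{E_n}(\cC).
\]
\end{theorem}

For example, $E_n$ ring spectra are the strictly commutative monoids in a suitable model of spectra. The same is true of $E_n$ algebras over any $E_{n+1}$ ring spectrum.

In the symmetric case the corresponding equivalence is derived from a model structure on commutative monoids that is lifted from $\cV$. For such a lift to exist, every commutative monoid must be weakly equivalent to one that is fibrant in $\cV$. Theorems~\ref{thm:braided} and \ref{thm:obstruction} show that this requirement separates $n=2$ from all larger finite $n$.

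\begin{theorem}\label{thm:intro-2}
\leavevmode
\begin{enumerate}
\item For $n=2$ the model category in Theorem~\ref{thm:intro-1} can be chosen braided monoidal and such that every $E_2$ algebra is represented by a fibrant commutative monoid.
\item Let $3\leq n<\infty$, and let $\cV$ be any $n$-fold monoidal model category presenting spaces with the cartesian product. Then the free $E_n$ space on two points is not represented by a fibrant commutative monoid in $\cV$.
\end{enumerate}
\end{theorem}

Thus the braided setting of \cite{SS} is the last one, before the symmetric setting, in which rectification can be expected to take its familiar form. The obstruction has the flavor of Lewis' theorem on categories of spectra \cite{Lewis}, but it cannot be avoided by giving up the cofibrancy of the unit.

The first step towards Theorem~\ref{thm:intro-1} is a result about small categories. Let $\sM$ be an operad in categories whose operations have ordered inputs, see Section~\ref{subsec:ordered}, and let $\cO$ be the $\infty$-operad given by its classifying spaces. A \emph{marked $\sM$-algebra} is an $\sM$-algebra in small categories with a compatible class of morphisms to be inverted. Let $\sM\text{-}\Cat^+$ be the category of these, and let $w$ be the class of maps that induce equivalences of localizations. We prove the next result as Theorem~\ref{thm:small}.

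\begin{theorem}\label{thm:intro-3}
Inverting the marked morphisms defines an equivalence between $\sM\text{-}\Cat^+[w^{-1}]$ and the $\infty$-category of small $\cO$-monoidal $\infty$-categories.
\end{theorem}

For monoidal and symmetric monoidal categories this is due to Arakawa \cite{Arakawa}, who used it to reprove the existence theorem of \cite{NS}. The version in which all morphisms are marked says that $\sM$-algebras model $\cO$-spaces. It goes back to Thomason \cite{Thomason} and was proved by Fiedorowicz, Stelzer and Vogt \cite{FSV,FSV2}. As in \cite{FV}, we resolve a simplicial algebra by free algebras in categories. We index the resolution by a category with finite coproducts, so that the ordinary Grothendieck construction is again an algebra. The passage from small to presentable $\infty$-categories then follows \cite{NS,Arakawa}.

Our tool for rectifying algebras is a substitute for the positive levels of a symmetric spectrum. In \cite{MMSS,SaS} the point of positivity is that the symmetric groups act freely on the powers of a free diagram. The category $\B$ does the same for the braid groups, and Solberg's thesis \cite{Solberg} considers iterated monoidal index categories as well. For $n\geq3$ freeness of a group action is not enough, since the interchange maps can move one factor into the middle of another. We prevent this by adjoining to the operad a formal bracket that no interchange can cross. The resulting operad of trees resembles the Boardman--Vogt construction \cite{BV}, and the bracketed objects play the role of the positive levels.

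\subsection{Organization}
Section~\ref{sec:marked} treats marked algebras and contains the proof of Theorem~\ref{thm:intro-3}. In Section~\ref{sec:models} we define $\sM$-monoidal model categories and construct them by convolution. The rectification of algebras is carried out in Section~\ref{sec:rectification}, which completes the proof of Theorem~\ref{thm:intro-1}. We prove Theorem~\ref{thm:intro-2} in Section~\ref{sec:fibrant} and apply the results to ring spectra in Section~\ref{sec:spectra}. Appendix~\ref{app:localization} contains three lemmas on localizations.

\section{Categorical operads and marked algebras}\label{sec:marked}
In this section we replace a small $\infty$-category with an operad action by an ordinary category with a strict action. We write $\cS$ for the category of simplicial sets, $\cS_\infty$ for the $\infty$-category of spaces, and $\nerve$ for the nerve. Large categories are regarded as small in a larger universe when necessary.

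\subsection{Ordered operads}\label{subsec:ordered}
A $\Cat$-operad is an operad in small categories. Let $\Sym$ be the $\Cat$-operad for which $\Sym(k)$ has object set $\Sigma_k$ and exactly one morphism between any two objects. We call a $\Cat$-operad $\sM$ \emph{ordered} if it is equipped with a map to $\Sym$. This amounts to a linear order on the inputs of each object of $\sM(k)$, compatible with composition and permutations. It is a mild condition, since for any $\sM$ the projection $\sM\times\Sym\to\sM$ is an equivalence in each arity.

From now on $\sM$ is ordered. The free $\sM$-algebra on a category $P$ is
\[
\mathbb M(P)=\coprod_{k\geq0}\sM(k)\times_{\Sigma_k}P^k.
\]
The group $\Sigma_k$ acts freely on the objects of $\sM(k)$, so the nerve commutes with these quotients. Hence $\nerve\mathbb M(P)$ is the free $\nerve\sM$-algebra on $\nerve P$.

Let $\cO$ be the $\infty$-operad associated with the operad of spaces $\nerve\sM$. An \emph{$\cO$-monoidal $\infty$-category} is an $\cO$-algebra in $\Cat_\infty$. It is \emph{presentably} $\cO$-monoidal if it is presentable and all operations preserve colimits in each variable. We write $\Alg_\cO(\cC)$ for the $\infty$-category of algebras in such a $\cC$, denoted $\Alg_{/\cO}(\cC)$ in \cite{HA}.

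\begin{example}\label{ex:operads}
The operad $\Br$ for braided strict monoidal categories is ordered and has $\cO\simeq E_2$, see \cite[Section~8]{FSV}. The objects of $\Br(k)$ are the permutations and its morphisms are braids on $k$ strings.

The operad $\sM_n$ for $n$-fold monoidal categories is ordered and has $\cO\simeq E_n$ by \cite[Theorem~3.14]{BFSV}. The objects of $\sM_n(k)$ are the expressions in $\Box_1,\dots,\Box_n$ in which each of $k$ letters occurs once. Erasing all but two letters leaves an expression $a\Box_ib$. The coherence theorem \cite[Theorem~3.6]{BFSV} states that $\sM_n(k)$ is a poset, in which $m\leq m'$ if and only if each pair that occurs in $m$ as $a\Box_ib$ occurs in $m'$ either as $a\Box_jb$ with $j\geq i$ or as $b\Box_ja$ with $j>i$.
\end{example}

\subsection{Marked algebras}
A \emph{marked $\nerve\sM$-algebra} is an $\nerve\sM$-algebra $X$ in $\cS$ with a set $W$ of edges, called marked. We require that the degenerate edges be marked, and that $\alpha(e_1,\dots,e_k)$ be marked whenever $\alpha$ is a morphism in $\sM(k)$ and the edges $e_i$ are marked. In other words, $(X,W)$ is an algebra in marked simplicial sets over the operad $\nerve\sM$ with all edges marked. A \emph{marked $\sM$-algebra} is an $\sM$-algebra in $\Cat$ with such a marking of its nerve. We denote the two categories by $\nerve\sM\text{-}\cS^+$ and $\sM\text{-}\Cat^+$.

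Marked simplicial sets form a cartesian simplicial model category in which every object is cofibrant, and it presents $\Cat_\infty$ by way of $(X,W)\mapsto X[W^{-1}]$, see \cite[Section~3.1]{HTT}. A map of marked algebras is a \emph{weak equivalence} if it induces an equivalence of these localizations. For an operad with free symmetric group actions, strict algebras in this model category present algebras in the underlying $\infty$-category; see \cite[Section~7]{PS}, and \cite[Section~7]{WY} for the version without an admissibility hypothesis. Thus
\begin{equation}\label{eq:simplicial-rectification}
\nerve\sM\text{-}\cS^+[w^{-1}]\simeq\Alg_\cO(\Cat_\infty).
\end{equation}

\begin{theorem}\label{thm:small}
There is a functor $\Psi\colon\nerve\sM\text{-}\cS^+\to\sM\text{-}\Cat^+$ with natural weak equivalences $\nerve\Psi(X)\to X$ and $\Psi(\nerve\cK)\to\cK$. Consequently
\[
\sM\text{-}\Cat^+[w^{-1}]\simeq\Alg_\cO(\Cat_\infty).
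\]
\end{theorem}

To define $\Psi(X)$ we first ignore the marking. For a finite sequence $s=(\sigma_1,\dots,\sigma_r)$ of simplices of $X$, of dimensions $p_1,\dots,p_r$, let
\[
H(s)=\mathbb M([p_1]\amalg\dots\amalg[p_r]).
\]
The simplices determine a map of algebras $\xi_s\colon\nerve H(s)\to X$. Let $\cJ$ be the category whose objects are these sequences, and whose morphisms $s\to s'$ are the maps of $\sM$-algebras $f\colon H(s)\to H(s')$ with $\xi_{s'}\circ\nerve f=\xi_s$. Such a morphism is the same as a lift of each $\sigma_i$ along $\xi_{s'}$. It follows that concatenation of sequences is a coproduct in $\cJ$.

We let $\Psi(X)$ be the Grothendieck construction $\cJ\!\int\!H$. Its objects are the pairs $(s,a)$ with $a$ an object of $H(s)$. A morphism $(f,u)\colon(s,a)\to(s',a')$ consists of $f\colon s\to s'$ and $u\colon f(a)\to a'$. An object $m$ of $\sM(k)$ acts by
\begin{equation}\label{eq:action}
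m\big((s_1,a_1),\dots,(s_k,a_k)\big)=\big(s,m(\iota_1a_1,\dots,\iota_ka_k)\big),
\end{equation}
where $s$ is the concatenation of the $s_i$ in the order prescribed by $m$, and the $\iota_i\colon s_i\to s$ are the inclusions. Given $\alpha\colon m\to m'$ and morphisms $(f_i,u_i)\colon(s_i,a_i)\to(s_i',a_i')$, we set
\[
\alpha\big((f_1,u_1),\dots,(f_k,u_k)\big)=\big(f,\alpha(\iota'_1u_1,\dots,\iota'_ku_k)\big),
\]
where $f\colon s\to s'$ is determined by $f\iota_i=\iota_i'f_i$. The algebra axioms hold in the first coordinate because $\cJ$ is permutative under concatenation. They hold in the second because each $H(s)$ is an algebra and the morphisms of $\cJ$ are algebra maps. (For monoidal categories this is the familiar passage from fiberwise to external products, cf.\ \cite{Shulman}.)

A $p$-simplex $(s_0,a_0)\to\dots\to(s_p,a_p)$ of $\nerve\Psi(X)$ can be pushed forward to a $p$-simplex of $\nerve H(s_p)$. Applying $\xi_{s_p}$ we get a map
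\[
\epsilon\colon\nerve\Psi(X)\to X.
\]
It is simplicial because the morphisms of $\cJ$ lie over $X$. It is a map of $\nerve\sM$-algebras because pushing forward and applying $\xi_s$ both commute with the operations, and $\xi_s\circ\nerve\iota_i=\xi_{s_i}$. We mark a morphism of $\Psi(X)$ if its image under $\epsilon$ is marked. All of this is functorial in $X$.

\begin{lemma}\label{lem:epsilon}
The map $\epsilon$ is a weak equivalence of marked algebras.
\end{lemma}
\begin{proof}
We first show that the maps $\xi_s$ exhibit $X$ as the colimit of $\nerve H$ in $\Cat_\infty$. The functor from simplicial sets to $\Cat_\infty$ is the restriction of a left adjoint $\Fun(\Delta^{\op},\cS_\infty)\to\Cat_\infty$, see \cite{JT}. So it suffices to prove that
\[
\hocolim_{s\in\cJ}\nerve_pH(s)\to X_p
\]
is a weak equivalence for each $p$. The fiber over a simplex $\sigma$ is the classifying space of the category of sequences $s$ with a lift of $\sigma$ along $\xi_s$. This is the comma category $((\sigma)\downarrow\cJ)$, which has an initial object.

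The colimit of a diagram of $\infty$-categories is the localization of its Grothendieck construction at the cocartesian morphisms \cite[Corollary~3.3.4.3]{HTT}. Here $\nerve\Psi(X)$ is the relative nerve of $\nerve H$ in the sense of \cite[Section~3.2.5]{HTT}, and the map of relative nerves $\nerve\Psi(X)\to\nerve\cJ\times X$ induced by the $\xi_s$ has second component $\epsilon$. Every cocartesian morphism is a morphism $(f,\id)$ followed by an isomorphism. Hence $\epsilon$ is a weak equivalence if we mark the morphisms $(f,\id)$ in the source and the degenerate edges in the target.

Each edge $\sigma$ of $X$ is the image under $\epsilon$ of the generating morphism of $H((\sigma))$. The map in the lemma is therefore the pushout of the weak equivalence just considered along the cofibration that marks the remaining edges of the source. The result follows by left properness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
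Lemma~\ref{lem:epsilon} gives the first natural weak equivalence. The nerve is fully faithful, so for $X=\nerve\cK$ the map $\epsilon$ is the nerve of a natural weak equivalence $\Psi(\nerve\cK)\to\cK$. Thus $\nerve$ and $\Psi$ induce inverse equivalences of localizations, and we compose with \eqref{eq:simplicial-rectification}.
\end{proof}

\section{Model categories with an operad action}\label{sec:models}
We now introduce the model categories of the main theorem and explain how their commutative monoids give rise to $\cO$-algebras. Model categories are assumed to have functorial factorizations, as in \cite{Hovey}.

\subsection{$\sM$-monoidal model categories}
Let $\cV$ be a model category with the structure of an $\sM$-algebra. The values of the nullary operations are called \emph{constants}; for $\Br$ and $\sM_n$ the only constant is the unit. Let $\cV^\circ$ be the full subcategory of objects that are cofibrant or isomorphic to a constant.

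\begin{definition}\label{def:model}
We say that $\cV$ is an \emph{$\sM$-monoidal model category} if the following hold.
\begin{enumerate}
\item For $k\geq1$, each object $m$ of $\sM(k)$ acts by a left Quillen functor of $k$ variables.
\item If $\alpha$ is a morphism in $\sM(k)$ and $f_1,\dots,f_k$ are weak equivalences in $\cV^\circ$, then $\alpha(f_1,\dots,f_k)$ is a weak equivalence.
\end{enumerate}
\end{definition}

In this case the weak equivalences make $\cV^\circ$ a marked $\sM$-algebra, and we get an $\cO$-monoidal $\infty$-category $\cV_\infty=\cV^\circ[w^{-1}]$. Cofibrant replacement identifies its underlying $\infty$-category with $\cV[w^{-1}]$. It is cocomplete, and by (1) the operations preserve colimits in each variable.

\begin{definition}
A \emph{commutative monoid} in an $\sM$-algebra $\cV$ is an object $A$ with a map $\mu_m\colon m(A,\dots,A)\to A$ for each object $m$ of each $\sM(k)$, such that $\mu_{\id}=\id$ and
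\[
\mu_{m(m_1,\dots,m_k)}=\mu_m\circ m(\mu_{m_1},\dots,\mu_{m_k}),\qquad
\mu_{m\sigma}=\mu_m,\qquad
\mu_{m'}\circ\alpha=\mu_m
\]
for all permutations $\sigma$ and all morphisms $\alpha\colon m\to m'$.
\end{definition}

These are the internal algebras of Batanin \cite{Batanin}. For $\Br$ and $\Sym$ they are the commutative monoids in the usual sense, and for $\sM_n$ they are those described in the introduction.

\subsection{The comparison functor}
Let $A$ be a commutative monoid in an $\sM$-monoidal model category $\cV$. The category $\cV/A$ of objects over $A$ is again an $\sM$-monoidal model category, with $m$ taking $(f_1,\dots,f_k)$ to $\mu_m\circ m(f_1,\dots,f_k)$. The forgetful functor induces an $\cO$-monoidal functor
\[
p_A\colon(\cV/A)_\infty\to\cV_\infty
\]
that preserves colimits. Limits of algebras are created by the forgetful functor \cite[Section~3.2.2]{HA}, so the terminal object of $(\cV/A)_\infty$ underlies a terminal $\cO$-algebra. We define $\Gamma(A)$ to be the image of this algebra under $p_A$. Equivalently, $\Gamma(A)$ is the colimit of the functor $\Alg_\cO(p_A)$. Since $p_A$ depends functorially on $A$, this defines the \emph{comparison functor}
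\[
\Gamma\colon\Com(\cV)\to\Alg_\cO(\cV_\infty).
\]
The terminal object of $(\cV/A)_\infty$ is represented by the functorial cofibrant replacement of $A$. Hence the underlying object of $\Gamma(A)$ is naturally equivalent to $A$, and $\Gamma$ inverts exactly the weak equivalences.

The next lemma shows that the structure maps of $\Gamma(A)$ are the expected ones. We write $\mathbb O$ for the free $\cO$-algebra functor, and recall that $\mathbb M(*)=\coprod_k\sM(k)/\Sigma_k$.

\begin{lemma}\label{lem:free}
Let $f\colon X\to A$ be a map in $\cV$ with $X$ cofibrant. The map underlying the induced algebra map $\mathbb O(X)\to\Gamma(A)$ is equivalent over $A$ to the map
\[
\hocolim_{m\in\mathbb M(*)}m(X,\dots,X)\to A
\]
with components $\mu_m\circ m(f,\dots,f)$.
\end{lemma}
\begin{proof}
In a cocomplete $\cO$-monoidal $\infty$-category whose operations preserve colimits in each variable, the free algebra on $Y$ is the colimit of $m\mapsto m(Y,\dots,Y)$ over $\coprod_k\cO(k)_{h\Sigma_k}$, see \cite[Proposition~3.1.3.13]{HA}. In particular $p_A$ preserves free algebras. So $\mathbb O(X)\to\Gamma(A)$ is the image under $p_A$ of the unique map from $\mathbb O(X,f)$ to the terminal algebra.

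The space $\coprod_k\cO(k)_{h\Sigma_k}$ is the localization of $\mathbb M(*)$ at all morphisms. The diagram defining $\mathbb O(X,f)$ is induced by the map of marked algebras $\mathbb M(*)\to(\cV/A)^\circ$ that takes the generator to $(X,f)$. Localization functors are cofinal, so the underlying object of $\mathbb O(X,f)$ is the homotopy colimit of this map.
\end{proof}

\subsection{Convolution products}
Let $\sP=\sM^{\op}$ be the ordered operad with $\sP(k)=\sM(k)^{\op}$. A category $\cL$ is a marked $\sP$-algebra precisely when $\cL^{\op}$ is a marked $\sM$-algebra. We write $\cP(\cD)$ for the $\infty$-category of presheaves on $\cD$.

\begin{definition}
Let $\cC$ be presentably $\cO$-monoidal. An \emph{index category} for $\cC$ is a small marked $\sP$-algebra $\cL$ together with an $\cO$-monoidal equivalence $\cL^{\op}[W^{-1}]\simeq\cD$. Here $\cD$ is a full subcategory of $\cC$, closed under the operations, such that the induced functor $\cP(\cD)\to\cC$ has a fully faithful right adjoint.
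\end{definition}

\begin{lemma}\label{lem:index}
Every presentably $\cO$-monoidal $\infty$-category has an index category.
\end{lemma}
\begin{proof}
Suppose that $\cC$ is generated by its $\kappa_0$-compact objects. Choose a regular cardinal $\kappa\geq\kappa_0$ such that all operations take tuples of $\kappa_0$-compact objects to $\kappa$-compact objects. The subcategory $\cD$ of $\kappa$-compact objects is generated by the $\kappa_0$-compact ones under $\kappa$-small colimits and retracts, so it is closed under the operations. The functor $\cP(\cD)\to\cC$ has a fully faithful right adjoint by \cite[Section~5.5.1]{HTT}. Now apply Theorem~\ref{thm:small} to $\cD$.
\end{proof}

Let $\cL$ be an index category, and write $F_a=\cL(a,-)$ for the diagram represented by an object $a$. The category $\cS^\cL$ has the convolution products
\[
m(X_1,\dots,X_k)(b)=\int^{a_1,\dots,a_k}\cL\big(m(a_1,\dots,a_k),b\big)\times X_1(a_1)\times\dots\times X_k(a_k).
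\]
These are covariant in $m\in\sM(k)$ and preserve colimits in each variable. By their universal property as left Kan extensions they satisfy the axioms of an $\sM$-algebra up to coherent isomorphism. In the same sense $a\mapsto F_a$ is a map of algebras $\cL^{\op}\to\cS^\cL$.

The $2$-monad $\mathbb M$ preserves functors that are bijective on objects. The coherence theorem of Power and Lack \cite{Power,Lack} therefore replaces pseudoalgebras and pseudomorphisms functorially by equivalent strict ones, and the replacement of a strict algebra maps strictly back to it. We make this replacement without changing the notation. Up to equivalence it affects neither model structures nor commutative monoids.

The functor $\cL^{\op}\to\cD\subseteq\cC$ extends to a colimit preserving functor
\[
\Lambda\colon\Fun(\cL,\cS_\infty)\to\cP(\cD)\to\cC.
\]
Both factors have fully faithful right adjoints. Hence $\Lambda$ has a fully faithful right adjoint $R$, and the diagrams in the image of $R$ invert the marked morphisms. A map in $\cS^\cL$ is a \emph{$\Lambda$-equivalence} if $\Lambda$ takes it to an equivalence.

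\begin{proposition}\label{prop:presentation}
The projective cofibrations and the $\Lambda$-equivalences make $\cS^\cL$ a combinatorial, left proper and simplicial $\sM$-monoidal model category. The functor $\Lambda$ induces an $\cO$-monoidal equivalence $(\cS^\cL)_\infty\simeq\cC$.
\end{proposition}
\begin{proof}
The projective model structure presents $\Fun(\cL,\cS_\infty)$, and $\Lambda$ is an accessible localization. Left Bousfield localization \cite[Proposition~A.3.7.3]{HTT} gives a combinatorial, left proper and simplicial model structure that presents $\cC$.

For simplicial sets $K_i$ we have
\[
m(F_{a_1}\times K_1,\dots,F_{a_k}\times K_k)\cong F_{m(a_1,\dots,a_k)}\times K_1\times\dots\times K_k,
\]
so $m$ is left Quillen for the projective structure. Its derived functor satisfies
\[
\Lambda\, m(X_1,\dots,X_k)\simeq m(\Lambda X_1,\dots,\Lambda X_k),
\]
since the two sides preserve colimits in each variable and have equivalent restrictions to $(\cL^{\op})^k$. Thus $m$ preserves $\Lambda$-equivalences between cofibrant objects. The generating cofibrations have cofibrant domains, so the generating acyclic cofibrations can be chosen with cofibrant domains as well \cite[Section~2]{Barwick}. The pushout-product of such an acyclic cofibration with generating cofibrations is then a weak equivalence by the gluing lemma and the two out of three property. This proves condition (1) in Definition~\ref{def:model}.

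The constants are representable and hence cofibrant. On representable diagrams a morphism $\alpha$ of $\sM(k)$ acts by a map induced by a marked morphism of $\cL$, and such a map is a $\Lambda$-equivalence. Passing to homotopy colimits we see that $\alpha$ acts by a $\Lambda$-equivalence on all cofibrant diagrams. This proves condition (2).

The functor $a\mapsto F_a$ now induces an $\cO$-monoidal functor $\cD\to(\cS^\cL)_\infty$. By the universal property of presheaves \cite[Proposition~4.8.1.10]{HA}, this functor and the inclusion of $\cD$ in $\cC$ extend to $\cO$-monoidal colimit preserving functors on $\cP(\cD)$. Under the equivalence induced by $\Lambda$ the two extensions have the same underlying functor, and this is a localization. The last statement follows from Lemma~\ref{lem:monoidal-localization}.
\end{proof}

\section{Rectification of algebras}\label{sec:rectification}
In this section we give a condition on an index category that makes the comparison functor an equivalence, and then show that the condition can always be met.

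\subsection{Positive objects}
For objects $a_1,\dots,a_k,b$ of an index category $\cL$, let $\widetilde\cQ(a_1,\dots,a_k;b)$ be the comma category whose objects are the pairs $(m,g)$ with $m$ in $\sP(k)$ and $g\colon m(a_1,\dots,a_k)\to b$. Its sets of components
\[
\cQ(a_1,\dots,a_k;b)=\pi_0\widetilde\cQ(a_1,\dots,a_k;b)
\]
form a colored operad in sets. The composite of $[m,g]$ with the classes $[m_i,g_i]$ is $[m(m_1,\dots,m_k),\,g\circ m(g_1,\dots,g_k)]$.

A map $\mu_m$ out of a convolution product is a natural family of maps
\[
\cL\big(m(a_1,\dots,a_k),b\big)\times A(a_1)\times\dots\times A(a_k)\to A(b).
\]
The relations $\mu_{m'}\circ\alpha=\mu_m$ say that the action of $(m,g)$ depends only on its component. The other relations are the axioms for an operad action. Thus $\Com(\cS^\cL)$ is the category of $\cQ$-algebras in $\cS$.

\begin{definition}
A \emph{positive part} of $\cL$ is a full subcategory $\cL_+$, whose objects we call positive, with the following properties.
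\begin{enumerate}
\item[(P1)] There is a functor $\beta\colon\cL\to\cL$ with values in $\cL_+$ and a natural transformation $\eta\colon\id\to\beta$ with marked components.
\item[(P2)] If the $a_i$ are positive, then for every $b$ each component of $\widetilde\cQ(a_1,\dots,a_k;b)$ has contractible nerve.
\item[(P3)] For every $b$, the group $\Sigma_k$ acts freely on the disjoint union of the sets $\cQ(a_1,\dots,a_k;b)$ over all positive $a_1,\dots,a_k$.
\end{enumerate}
\end{definition}

Notice that $\cL_+$ need not be closed under the operations. By (P1) and Lemma~\ref{lem:positive-localization}, the functor $\Lambda$ factors as restriction to $\cL_+$ followed by a functor
\[
\Lambda_+\colon\Fun(\cL_+,\cS_\infty)\to\cC
\]
with a fully faithful right adjoint $R_+$. In particular, a map that is a weak equivalence at all positive objects is a $\Lambda$-equivalence. We call such maps \emph{positive level equivalences}.

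\begin{proposition}\label{prop:rectification}
If $\cL$ has a positive part, then $\Gamma$ induces an equivalence
\[
\Com(\cS^\cL)[w^{-1}]\simeq\Alg_\cO(\cC).
\]
Moreover, every algebra is represented by a commutative monoid whose restriction to $\cL_+$ is a diagram of Kan complexes in the essential image of $R_+$.
\end{proposition}
\begin{proof}
We begin by inverting only the positive level equivalences. Let $\cQ_+$ be the full suboperad of $\cQ$ on the positive objects. Restriction from $\cQ$-algebras to $\cQ_+$-algebras has a left adjoint. The unit of this adjunction is an isomorphism on free algebras, and hence on all algebras, since both functors preserve reflexive coequalizers. So restriction is a localization, and every map of $\cQ_+$-algebras is the restriction of a map of commutative monoids.

Let $\cF$ be the category of finitely generated free $\cQ_+$-algebras in sets. By \cite[Section~5.5.9]{HTT}, the $\cQ_+$-algebras in $\cS$ form a model category with level-wise weak equivalences and fibrations, and it presents the $\infty$-category $\cA=\cP_\Sigma(\cF)$ of finite product preserving functors $\cF^{\op}\to\cS_\infty$. Therefore $\cA$ is the localization of $\Com(\cS^\cL)$ at the positive level equivalences, and every morphism of $\cA$ is represented by a map of commutative monoids. The forgetful functor $U_+\colon\cA\to\Fun(\cL_+,\cS_\infty)$ preserves sifted colimits. It has a left adjoint $T_+$ that takes a finite coproduct of representable diagrams to the corresponding object of $\cF$.

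The comparison functor factors through a functor $\overline\Gamma\colon\cA\to\Alg_\cO(\cC)$ with
\begin{equation}\label{eq:underlying}
\Lambda_+U_+\simeq U\overline\Gamma,
\end{equation}
where $U$ is the forgetful functor to $\cC$. Since $U$ is conservative and preserves sifted colimits \cite[Proposition~3.2.3.1]{HA}, the functor $\overline\Gamma$ preserves sifted colimits. We claim that the transformation
\begin{equation}\label{eq:mate}
\mathbb O\Lambda_+\to\overline\Gamma T_+
\end{equation}
adjoint to \eqref{eq:underlying} is an equivalence. Both sides preserve sifted colimits, so it suffices to evaluate on the restriction of $X=F_{a_1}\amalg\dots\amalg F_{a_r}$ for positive objects $a_j$. The free commutative monoid $A$ on $X$ is given by
\[
A(b)=\coprod_{k\geq0}\Big(\coprod_{j_1,\dots,j_k}\cQ(a_{j_1},\dots,a_{j_k};b)\Big)\Big/\Sigma_k.
\]
On the other hand, homotopy colimits in $\cS^\cL$ can be computed level-wise, and
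\[
\hocolim_{m\in\mathbb M(*)}m(X,\dots,X)(b)\simeq
\coprod_{k\geq0}\Big(\coprod_{j_1,\dots,j_k}\nerve\widetilde\cQ(a_{j_1},\dots,a_{j_k};b)\Big)_{h\Sigma_k}.
\]
The canonical map from this space to $A(b)$ is a weak equivalence by (P2) and (P3). The claim now follows from Lemma~\ref{lem:free}.

In particular the restriction of $\overline\Gamma$ to $\cF$ preserves finite coproducts. Hence $\overline\Gamma$ preserves all colimits \cite[Proposition~5.5.8.15]{HTT} and has a right adjoint $G$. Applying Lemma~\ref{lem:mates} to \eqref{eq:underlying} and \eqref{eq:mate}, we find that $G$ is fully faithful and that $U_+G\simeq R_+U$. So $\overline\Gamma$ is the localization of $\cA$ at the morphisms it inverts. Up to equivalence these are the images of the weak equivalences of commutative monoids, which proves the first statement. For the second, given an algebra $E$ we choose a fibrant $\cQ_+$-algebra representing $G(E)$ and extend it to a $\cQ$-algebra.
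\end{proof}

\subsection{The operad of trees}
It remains to construct positive parts.

\begin{proposition}\label{prop:positive-exists}
Every presentably $\cO$-monoidal $\infty$-category has an index category with a positive part.
\end{proposition}

For the proof we enlarge the operad $\sP$, whose operations it is now convenient to index by finite sets. By a \emph{tree} we mean a finite rooted tree with at least one vertex. Each vertex $v$ has a finite, possibly empty, set $\inp(v)$ of inputs, and an input is either a leaf or an inner edge coming from another vertex. A \emph{labelling} assigns to each vertex an object $m_v$ of $\sP(\inp(v))$. The symmetric groups act freely on $\sP$, so induction from the root shows that a labelled tree has no nontrivial automorphisms. We may therefore identify isomorphic labelled trees. For a set $S$ of inner edges of a labelled tree $t$, we write $t/S$ for the result of contracting these edges and composing the labels.

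\begin{definition}
The objects of $\sT(k)$ are the labelled trees with leaves numbered $1,\dots,k$. A morphism $t\to t'$ consists of
\begin{enumerate}
\item a set $S$ of inner edges of $t'$,
\item an isomorphism $\varphi$ from the underlying tree of $t$ to that of $t'/S$, preserving the numbering of the leaves, and
\item for each vertex $v$ of $t$, a morphism $\alpha_v$ in $\sP(\inp(v))$ from $m_v$ to the label of $\varphi(v)$, the inputs being identified by $\varphi$.
\end{enumerate}
\end{definition}

The composition maps of $\sP$ are functors, so a family $(\alpha_v)$ can be contracted along inner edges just as the labels can. To compose $(S,\varphi,\alpha)\colon t\to t'$ with $(S',\varphi',\alpha')\colon t'\to t''$, we contract the latter along $S$ to a map from $t'/S$ to $t''/(S'\cup\varphi'S)$ and then compose vertex by vertex. The operad composition $t\circ_it'$ is defined on objects and morphisms by grafting $t'$ onto the $i$th leaf of $t$ and \emph{contracting the new edge}. Iterated contractions do not depend on their order, so this makes $\sT$ a $\Cat$-operad.

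The trees with one vertex form a suboperad isomorphic to $\sP$. Contraction of all inner edges is a retraction of operads $c\colon\sT\to\sP$, and $\sT$ is ordered by way of $c$. In the free $\sT$-algebra on a category $P$, an object is a labelled tree whose leaves carry objects of $P$ in place of numbers. A morphism is a triple $(S,\varphi,\alpha)$ together with a morphism of $P$ at each leaf.

The \emph{bracket} $\beta\in\sT(1)$ is the tree with two unary vertices, both labelled by the identity operation. Taking $S$ to be its inner edge defines a morphism $\eta\colon\id\to\beta$.

\begin{lemma}\label{lem:bracket}
Let $a_1,\dots,a_k,b$ be objects of a free $\sT$-algebra. Each component of the category of pairs $(m,g)$, with $m$ in $\sP(k)$ and $g\colon m(\beta a_1,\dots,\beta a_k)\to b$, has a terminal object. Each component determines a sequence of $k$ distinct inner edges of $b$, compatibly with permutations of the $a_i$.
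\end{lemma}
\begin{proof}
The tree $m(\beta a_1,\dots,\beta a_k)$ has a root vertex labelled $m$, whose $i$th input is an inner edge coming from the root of $a_i$. Nothing else in it depends on $m$. A morphism $g$ therefore consists of the following two parts. The first is given by $S$, $\varphi$, and the morphisms at the leaves and at the vertices other than the root. It does not involve $m$, and it determines an object $m'$ of $\sP(k)$, namely the root label of $b/S$. The second part is a morphism $m\to m'$. Precomposition with a morphism of $\sP(k)$ changes only the second part. So the category is a disjoint union of categories $(\sP(k)\downarrow m')$, one for each choice of the first part. The required edges of $b$ are the images under $\varphi$ of the $k$ inputs of the root.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive-exists}]
Let $\cL_0$ be an index category as in Lemma~\ref{lem:index}, and regard it as a marked $\sT$-algebra by way of $c$. Let $\cL=\Psi(\nerve\cL_0)$, where $\Psi$ is formed for the operad $\sT$. Theorem~\ref{thm:small} gives a weak equivalence $\cL\to\cL_0$ of marked $\sT$-algebras, and hence of marked $\sP$-algebras. Thus $\cL$ is again an index category.

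Let $\cL_+$ consist of the objects $\beta(s,a)=(s,\beta a)$. Since $\cL$ is a marked $\sT$-algebra, the action of $\eta$ gives (P1). In \eqref{eq:action} the sequence $s$ is a coproduct of the $s_i$, and the morphisms of $\cJ$ commute with all operations, including $\beta$. For $x_i=(s_i,\beta a_i)$ and $y=(s',b)$ we therefore have a bijection
\[
\cL\big(m(x_1,\dots,x_k),y\big)\cong
\coprod_{(f_i\colon s_i\to s')}H(s')\big(m(\beta f_1a_1,\dots,\beta f_ka_k),b\big).
\]
It is natural in $m\in\sP(k)$ and compatible with permutations. Since $H(s')$ is a free $\sT$-algebra, the first statement of Lemma~\ref{lem:bracket} gives (P2) and the second gives (P3).
\end{proof}

Propositions~\ref{prop:presentation}, \ref{prop:rectification} and \ref{prop:positive-exists} together prove the main theorem. Theorem~\ref{thm:intro-1} is the case $\sM=\sM_n$.

\begin{theorem}\label{thm:main}
Let $\sM$ be an ordered $\Cat$-operad with associated $\infty$-operad $\cO$, and let $\cC$ be a presentably $\cO$-monoidal $\infty$-category. There is a combinatorial, left proper and simplicial $\sM$-monoidal model category $\cV$ with an $\cO$-monoidal equivalence $\cV_\infty\simeq\cC$, such that $\Gamma$ induces an equivalence $\Com(\cV)[w^{-1}]\simeq\Alg_\cO(\cC)$.\qed
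\end{theorem}

\section{Fibrant commutative monoids}\label{sec:fibrant}
Proposition~\ref{prop:rectification} controls the values of a commutative monoid only at the positive objects. If these are closed under the products, we can adapt the model structure so that the other values play no role. We show that this is possible in the braided case, and that for $\sM_n$ with $n\geq3$ no choice of model structure has the same effect.

\subsection{Braided monoidal model categories}
We recall what we need about the category $\B$ of braided injections from \cite[Section~2]{SS}. It has objects $\mathbf n$ for $n\geq0$, it is braided strict monoidal under the sum $\sqcup$, and the unit $\mathbf 0$ is initial. The automorphism group of $\mathbf m$ is the braid group $\cB_m$. By \cite[Lemma~2.3]{SS}, every morphism $\mathbf m\to\mathbf n$ is uniquely a braid followed by an order preserving injection. In particular $\cB_m$ acts freely on $\B(\mathbf m,\mathbf n)$.

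\begin{theorem}\label{thm:braided}
For $\sM=\Br$, the model category $\cV$ in Theorem~\ref{thm:main} can be chosen such that every $E_2$ algebra in $\cC$ is represented by a commutative monoid that is fibrant in $\cV$.
\end{theorem}
\begin{proof}
Inversion of morphisms identifies $\Br^{\op}$ with $\Br$. Let $\cL_0$ be an index category for $\cC$, and set $\cL=\cL_0\times\B$. We mark a morphism if its first component is marked. The nerve of $\B$ is contractible, so the projection to $\cL_0$ is a weak equivalence and $\cL$ is an index category.

Call $(a,\mathbf n)$ positive if $n\geq1$. The natural map $(a,\mathbf n)\to(a,\mathbf n\sqcup\mathbf 1)$ gives (P1). The categories $\widetilde\cQ$ are groupoids. Thus (P2) and (P3) together say that a braid $\zeta\in\cB_k$ is trivial if it fixes a morphism out of a product of $k$ positive objects. In the second component $\zeta$ acts by precomposition with its cabling, in which the $i$th string is replaced by $n_i$ parallel strings. This cabling is trivial since $\cB_m$ acts freely on $\B(\mathbf m,\mathbf n)$. All the $n_i$ are at least $1$, so we recover $\zeta$ by keeping one string from each cable, and $\zeta$ is trivial as well. Hence Proposition~\ref{prop:rectification} applies.

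Consider the model structure on $\cS^\cL$ whose weak equivalences and fibrations are detected at the positive objects. Its generating cofibrations are the maps $F_a\times\partial\Delta^p\to F_a\times\Delta^p$ with $a$ positive. It is combinatorial, left proper and simplicial, and it presents $\Fun(\cL_+,\cS_\infty)$. Let $\cV$ be its left Bousfield localization corresponding to $\Lambda_+$. The weak equivalences of $\cV$ are the $\Lambda$-equivalences. Its fibrant objects are the diagrams whose restriction to $\cL_+$ consists of Kan complexes and lies in the essential image of $R_+$.

A product of positive objects is positive, so the cofibrations of $\cV$ are closed under pushout-products. They are also cofibrations in the model structure of Proposition~\ref{prop:presentation}, which has the same weak equivalences. It follows that $\cV$ is a braided monoidal model category. The identity functor is a monoidal Quillen equivalence between the two structures, also over any commutative monoid, so they have the same underlying $E_2$-monoidal $\infty$-category and the same comparison functor. The theorem now follows from Proposition~\ref{prop:rectification}.
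\end{proof}

\begin{remark}
In this situation $\Com(\cV)$ has a model structure presenting $\cA$, with weak equivalences and fibrations detected at the positive objects. Let $j$ be an acyclic cofibration of $\cV$ with cofibrant domain. Attaching the free map on $j$ to a cofibrant commutative monoid is a homotopy pushout, which $\overline\Gamma$ takes to a pushout along the equivalence $\mathbb O(\Lambda j)$. The small object argument therefore factors every map with cofibrant domain as a cofibration that is a $\Lambda$-equivalence, followed by a fibration of $\cV$. That is, $\Com(\cV)$ inherits a semi-model structure from $\cV$. For $\cL_0=*$ and $\cC=\cS_\infty$ this bears on the question raised in \cite[Remark~3.14]{SS}. We do not decide whether the restriction to cofibrant domains can be removed.
\end{remark}

\subsection{The obstruction for $n\geq3$}
Let $3\leq n<\infty$, and let $\cV$ be any $\sM_n$-monoidal model category such that $\cV_\infty$ is $\cS_\infty$ with the cartesian product.

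\begin{theorem}\label{thm:obstruction}
If $A$ is a commutative monoid that is fibrant in $\cV$, then $\Gamma(A)$ is not equivalent to the free $E_n$ space on two points. Consequently, if $\Com(\cV)$ has a model structure with weak equivalences and fibrations created in $\cV$, then $\Gamma$ is not essentially surjective.
\end{theorem}

We use the same name for an object of $\cV$ and the space it represents. The unit $\mathbf 1$ is contractible, and the operations preserve the contractible objects of $\cV^\circ$. Let $q\colon Q\to\mathbf 1$ be a cofibrant replacement.

A diagram of contractible objects over $A$, indexed by a small category $I$, has homotopy colimit $\nerve I$ and so determines a homotopy class $\nerve I\to A$. Two diagrams related by a map over $A$ determine the same class, and the construction commutes with restriction along functors $I'\to I$.

The poset $\sM_n(2)$ has the two elements $a\Box_ib$ and $b\Box_ia$ for each $i$, and both are smaller than all elements with a larger index. Its nerve is the join of $n$ copies of $S^0$. For maps $x,y\colon Q\to A$, the diagram $m\mapsto m(x,y)$ in $\cV/A$ thus determines a class
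\[
[x,y]\colon S^{n-1}\to A.
\]

\begin{lemma}\label{lem:null}
If $A$ is fibrant, then $[x,y]$ is null-homotopic.
\end{lemma}
\begin{proof}
Let $\tau=b\Box_1a$, and let $E\subset\sM_n(2)$ consist of the elements with index at least $2$. These are exactly the elements larger than $\tau$. The nerve of $E$ is $S^{n-2}$, which is connected because $n\geq3$. Using the letters $a,a',b$ for the three inputs, define $\rho\colon\sM_n(2)\to\sM_n(3)$ by
\[
\rho(m)=m(a\Box_1a',b)\quad\text{for $m\neq\tau$},\qquad\rho(\tau)=a\Box_1b\Box_1a'.
\]
The coherence theorem in Example~\ref{ex:operads} gives $\rho(\tau)\leq\rho(m)$ for all $m$ in $E$, so $\rho$ is a functor. Substituting the unit for $a$ turns $\rho$ into the identity of $\sM_n(2)$. Substituting the unit for $a'$ turns it into a functor with values in $\sM_n(2)\setminus\{\tau\}$, and this poset has a least element.

Let $Z$ be cofibrant and contractible, and let $f\colon Z\Box_1Q\to A$ be an arbitrary map. We make $m\mapsto\rho(m)(Z,Q,Q)$ into a diagram $D(f)$ over $A$. For $m\neq\tau$ the map to $A$ is
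\[
\mu_m\circ m(f,y)\colon m(Z\Box_1Q,Q)\to A.
\]
These maps are compatible since $A$ is commutative. At $\tau$ we use the composite
\[
\rho(\tau)(Z,Q,Q)\to\rho(m)(Z,Q,Q)\to A
\]
for some $m$ in $E$. Comparable elements of $E$ give the same composite, so by connectivity it is independent of $m$. Let $\theta(f)\colon S^{n-1}\to A$ be the class determined by $D(f)$.

We claim that homotopic maps $f_0,f_1\colon Q\Box_1Q\to A$ have $\theta(f_0)=\theta(f_1)$. Let $Z$ be a cylinder object for $Q$. The functor $-\Box_1Q$ is left Quillen, so $Z\Box_1Q$ is a cylinder object for $Q\Box_1Q$. Since $A$ is fibrant, there is a homotopy $h\colon Z\Box_1Q\to A$ from $f_0$ to $f_1$ defined on this particular cylinder \cite[Corollary~1.2.6]{Hovey}. The two ends of $Z$ give maps $D(f_0)\to D(h)\leftarrow D(f_1)$ over $A$, which proves the claim.

If $f=\mu_{\Box_1}\circ(z\Box_1z')$ for maps $z,z'\colon Q\to A$, the axioms of a commutative monoid identify $D(f)$ with the diagram $m\mapsto\rho(m)(z,z',y)$ formed in $\cV/A$. Let $u\colon Q\to A$ be the composite of $q$ with the unit of $A$. Then $q$ is a map from $u$ to the unit of $\cV/A$. Taking $(z,z')=(u,x)$ we get $f_0=x\circ(q\Box_1\id)$ and a map from $D(f_0)$ to the diagram $m\mapsto m(x,y)$. Hence $\theta(f_0)=[x,y]$. Taking $(z,z')=(x,u)$ we get $f_1=x\circ(\id\Box_1q)$ and a map from $D(f_1)$ to a diagram that factors through $\sM_n(2)\setminus\{\tau\}$. Hence $\theta(f_1)$ is null-homotopic.

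Finally, $Q$ is terminal in the homotopy category, so $f_0$ and $f_1$ agree there. Their source is cofibrant and their target is fibrant, so they are homotopic, and $[x,y]=\theta(f_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $\Gamma(A)$ is free on two points. Since $A$ is fibrant, these points are represented by maps $x,y\colon Q\to A$. For $X=Q\amalg Q$ the map in Lemma~\ref{lem:free} is then a weak equivalence. The operations preserve coproducts in each variable, so its source has the summand
\[
\hocolim_{m\in\sM_n(2)}m(Q,Q)\simeq S^{n-1}
\]
in which each generator occurs once. On this summand the map is $[x,y]$. Thus $[x,y]$ is an equivalence from $S^{n-1}$ onto a component of $A$, contrary to Lemma~\ref{lem:null}. The second statement follows by taking fibrant replacements in $\Com(\cV)$.
\end{proof}

For $n=2$ the poset $E$ consists of two incomparable elements, and the two composites at $\tau$ need not agree. This is why the argument does not conflict with Theorem~\ref{thm:braided}.

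\section{Ring spectra and their modules}\label{sec:spectra}
The left modules over an $E_{n+1}$ ring spectrum $R$ form a presentably $E_n$-monoidal $\infty$-category, and the $E_n$ algebras in it are by definition the $E_n$ $R$-algebras \cite[Sections~7.1.2 and 7.1.3]{HA}. On the level of homotopy categories, Mandell \cite{Mandell} constructed a braided monoidal structure on the modules over an $E_3$ ring spectrum. Theorems~\ref{thm:main} and \ref{thm:braided} provide such structures on the point-set level.

\begin{corollary}
Let $R$ be an $E_{n+1}$ ring spectrum. The $R$-modules are presented by an $n$-fold monoidal model category whose commutative monoids have the homotopy theory of $E_n$ $R$-algebras. If $R$ is an $E_3$ ring spectrum, they are presented by a braided monoidal model category in which every $E_2$ $R$-algebra is represented by a fibrant commutative monoid.\qed
\end{corollary}

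\begin{example}
Taking $R$ to be the sphere spectrum gives strictly commutative models for all $E_n$ ring spectra. In particular the Brown--Peterson spectrum, which is $E_4$ by \cite{BM}, is a commutative monoid in a $4$-fold monoidal model of spectra. The truncated Brown--Peterson spectra have forms that are $E_3$ ring spectra by \cite{HW}, so their module categories have braided monoidal models.
\end{example}

\appendix
\section{Localization of $\infty$-categories}\label{app:localization}
We call a functor a \emph{localization} if it exhibits its target as the localization of its source at the morphisms it inverts. Localizations are cofinal, and a functor with a fully faithful left or right adjoint is a localization \cite[Section~7.1]{Cisinski}.

\begin{lemma}\label{lem:monoidal-localization}
Let $\cE\to\cE_1$ and $\cE\to\cE_2$ be $\cO$-monoidal functors whose underlying functors are localizations and invert the same class $S$. Then the induced equivalence $\cE_1\simeq\cE_2$ is $\cO$-monoidal.
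\end{lemma}
\begin{proof}
The class $S$ is stable under the operations, so $(\cE,S)$ is an $\cO$-algebra in $\infty$-categories with a class of weak equivalences. Localization preserves finite products \cite[Section~4.1.7]{HA}. Hence $\cE[S^{-1}]$ is $\cO$-monoidal and so are the two induced functors $\cE[S^{-1}]\to\cE_i$. Both are equivalences by assumption.
\end{proof}

\begin{lemma}\label{lem:positive-localization}
Let $i\colon\cL_+\to\cL$ be the inclusion of a full subcategory of a small category, let $\beta$ be an endofunctor of $\cL$ with values in $\cL_+$, and let $\eta\colon\id\to\beta$ be a natural transformation. Suppose that $\Lambda\colon\Fun(\cL,\cS_\infty)\to\cC$ has a fully faithful right adjoint $R$, and that the diagrams in the image of $R$ invert the components of $\eta$. Then $\Lambda\simeq\Lambda_+i^*$ for $\Lambda_+=\Lambda i_!$, and the right adjoint $R_+=i^*R$ of $\Lambda_+$ is fully faithful.
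\end{lemma}
\begin{proof}
For $Y$ in the image of $R$ the map $Y\to\beta^*Y$ is an equivalence. So for every $X$ the composite
\[
\Map(X,Y)\to\Map(\beta^*X,\beta^*Y)\to\Map(X,\beta^*Y)
\]
is an equivalence. Thus $\Map(f,Y)$ is a retract of $\Map(\beta^*f,\beta^*Y)$ for every map $f$. If $i^*f$ is an equivalence, then so is $\beta^*f$, and it follows that $\Lambda f$ is an equivalence. This applies to the counit $i_!i^*X\to X$ because $i$ is fully faithful, and gives the first statement. It also shows that the counit $\Lambda i_!i^*R\to\Lambda R\to\id$ is an equivalence, which gives the second.
\end{proof}

\begin{lemma}\label{lem:mates}
Let $U'\colon\cA\to\mathcal X$ and $U\colon\cB\to\mathcal Y$ have left adjoints $T'$ and $T$, with $U$ conservative. Let $\Gamma\colon\cA\to\cB$ and $\Lambda\colon\mathcal X\to\mathcal Y$ have right adjoints $G$ and $R$, with $R$ fully faithful. Suppose given an equivalence $\Lambda U'\to U\Gamma$ whose adjoint $T\Lambda\to\Gamma T'$ is also an equivalence. Then $U'G\simeq RU$, and $G$ is fully faithful.
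\end{lemma}
\begin{proof}
Passing to right adjoints in $T\Lambda\to\Gamma T'$ gives an equivalence $U'G\to RU$. By the triangle identities it is adjoint to the composite
\[
\Lambda U'G\to U\Gamma G\to U
\]
of the given equivalence with the counit of $(\Gamma,G)$. Since $R$ is fully faithful, this composite is an equivalence. Hence $U$ takes the counit to an equivalence, and the counit is an equivalence because $U$ is conservative.
\end{proof}

\end{document}
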